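\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[The shape of small optimal obstacles]
{On the shape of small optimal obstacles for the first Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic shape of the obstacles of small volume $\e$ which
minimize the first Dirichlet eigenvalue of a smooth box $D\subset\R^d$, $d\ge2$.
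We assume that the boundary gradient of the first eigenfunction of $D$ has
non-degenerate minimum points. We prove that every optimal obstacle splits among
\emph{all} of these points, in explicit proportions. At each point it is trapped
between two asymptotically equal lenses, with ellipsoidal base, width of order
$\e^{1/(d+2)}$ and thickness of order $\e^{3/(d+2)}$. We also compute the next
term, of order $\e^{1+2/(d+2)}$, in the expansion of the optimal eigenvalue. The
proof is an exchange of volume between two harmonic barriers and needs no
regularity of the free boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Let $d\ge2$ and let $D\subset\R^d$ be a bounded connected open set with smooth
boundary. For $\e\in(0,|D|)$ we consider the problem
\begin{equation}\label{prob}
\la_\e:=\min\left\{\frac{\int_D|\nabla u|^2\,dx}{\int_Du^2\,dx}:
u\in H^1_0(D)\setminus\{0\},\ |\{u=0\}|\ge\e\right\}.
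\end{equation}
The minimum is attained, since the constraint is closed under convergence almost
everywhere.

\begin{definition}[Optimal obstacles]
A measurable set $K\subset D$ with $|K|=\e$ is an optimal obstacle if some
minimizer of \eqref{prob} vanishes almost everywhere in $K$.
\end{definition}

We denote by $\la_0$ the first Dirichlet eigenvalue of $D$ and by $\phi>0$ the
corresponding eigenfunction with $\int_D\phi^2=1$. We set
\[
g:=|\nabla\phi|\big|_{\partial D},\qquad m:=\min_{\partial D}g>0.
\]

\noindent{\it Existence and regularity.} The minimizers of \eqref{prob} are
locally Lipschitz continuous \cite{BHP}. Hence $\la_\e$ is also the least value
of $\la_1(D\setminus K)$ among compact sets $K\subset\overline D$ of volume $\e$.
This is the Faber--Krahn problem in a box, see \cite[Section 3.4]{H} and
\cite[Problem 1]{HZ}. The free boundary was studied inside $D$ in \cite{BL}, and
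up to $\partial D$ in \cite{RTV}. If $D$ contains a ball of volume $|D|-\e$, its
complement is optimal. For smaller $\e$ the solution depends on the box and is in
general unknown.

\noindent{\it The location of small obstacles.} The regime $\e\to0^+$ was analyzed
by Noris, Siclari and Verzini \cite{NSV}. They obtained sharp first order
estimates for $\la_\e-\la_0$ in terms of a relative capacity, and they proved that
optimal obstacles accumulate at points of $\partial D$ where $g=m$.

\noindent{\it The shape of small obstacles.} The first order term does not see the
geometry of the obstacle: all sufficiently flat layers near the set $\{g=m\}$ have
the same cost at that order. To our knowledge, the following questions have
remained open. What are the size and the shape of an optimal obstacle? If $g$ has
several minimum points, which of them are selected? What is the next term in the
expansion of $\la_\e$?\medskip

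We answer these questions, in every dimension, for the following class of boxes.
From now on $n:=d-1$.

\begin{definition}[Non-degenerate boxes]\label{def_nondeg}
The box $D$ is non-degenerate if $\{g=m\}$ consists of finitely many points
$p_1,\dots,p_N$, at which the Hessian of $g$ is positive definite. In this case we
fix geodesic normal coordinates $y\in\R^n$ on $\partial D$ around each $p_j$, such
that
\[
g=m\big(1+k_j(y)+O(|y|^3)\big),\qquad
k_j(y)=\sum_{i=1}^nk_{j,i}\,y_i^2,\quad k_{j,i}>0.
\]
We write $X_j(y,t)$ for the point at distance $t$ from $\partial D$ on the inner
normal issued from the boundary point with coordinates $y$.
\end{definition}

The limit shapes are described by one elliptic integral. For $b\in(0,\infty)^n$
let
\begin{equation}\label{def_I}
\Pi_b(\tau):=\prod_{i=1}^n(b_i+\tau)^{1/2},\qquad
I(b):=\int_0^\infty\sum_{i=1}^n\frac1{b_i+\tau}\,
\frac{d\tau}{\sqrt\tau\,\Pi_b(\tau)}.
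\end{equation}

\begin{definition}[Lenses]\label{def_lens}
Let $b_j\in(0,\infty)^n$ be the unique minimizer of
$b\mapsto\log I(b)+\frac12\sum_ik_{j,i}b_i$ (see Lemma \ref{lemma_b}). With
$\omega_d$ the volume of the unit ball of $\R^d$, we define
\begin{equation}\label{def_eta}
\eta_j(y):=\frac{4}{3\,I(b_j)\,\Pi_{b_j}(0)}
\Big(1-\sum_{i=1}^n\frac{y_i^2}{b_{j,i}}\Big)_+^{3/2},\qquad
V_j:=\frac{2\omega_d}{(d+2)\,I(b_j)},
\end{equation}
and $V:=V_1+\dots+V_N$. For small $s>0$, the union of the lenses of size $s$ is
\[
L(s):=\bigcup_{j=1}^N\big\{X_j(y,t):0<t\le s^3\eta_j(y/s)\big\}.
\]
\end{definition}

Our main result is that every optimal obstacle lies between two such sets.

\begin{theorem}\label{theo_shape}
Let $D$ be non-degenerate and let $\ell_\e:=(\e/V)^{1/(d+2)}$. For every
$\delta\in(0,1)$ there is $\e_\delta>0$ such that every optimal obstacle $K$ of
volume $\e<\e_\delta$ satisfies, up to sets of measure zero,
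\[
L\big((1-\delta)\ell_\e\big)\subset K\subset L\big((1+\delta)\ell_\e\big).
\]
\end{theorem}

In particular, no minimum point of $g$ is left out.

\begin{corollary}\label{cor_split}
Let $D$ be non-degenerate and let $K_\e$ be optimal obstacles of volume $\e$. For
every sufficiently small $\rho>0$,
\[
\lim_{\e\to0^+}\frac{|K_\e\cap B_\rho(p_j)|}{\e}=\frac{V_j}{V},
\qquad j=1,\dots,N.
\]
Furthermore, for small $\e$, the zero set in $D$ of any minimizer of \eqref{prob}
has at least $N$ connected components.
\end{corollary}

We also obtain the asymptotics of the eigenvalue and of the eigenfunction.

\begin{theorem}\label{theo_eigen}
Let $D$ be non-degenerate. Then, as $\e\to0^+$,
\begin{equation}\label{eq_expansion}
\la_\e=\la_0+m^2\e+\frac{2(d+2)}{d+4}\,m^2\,V^{-\frac2{d+2}}\,\e^{1+\frac2{d+2}}
+o\big(\e^{1+\frac2{d+2}}\big).
\end{equation}
Let $u_\e\ge0$ be minimizers of \eqref{prob} with $\int_Du_\e\phi=1$, and let
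$W_j$ be the bounded harmonic extension of $\eta_j$ to $\R^n\times(0,\infty)$.
Then
\begin{equation}\label{eq_corrector}
\ell_\e^{-3}(\phi-u_\e)\big(X_j(\ell_\e y,\ell_\e t)\big)\to m\,W_j(y,t)
\end{equation}
locally uniformly in $\R^n\times(0,\infty)$.
\end{theorem}

\begin{remark}
The inclusions in Theorem \ref{theo_shape} exclude any piece of obstacle, however
small its positive measure, outside the larger lenses. They do not exclude
additional components between the two families of lenses, and we do not prove that
the optimal obstacle is unique. Degenerate minima of $g$ are not treated here.
\end{remark}

\subsection{Properties of the profile}
The functions $\eta_j$ solve a thin obstacle problem in the half-space.

\begin{proposition}\label{prop_profile}
For every $j$ and every $y\in\R^n$ we have
\begin{equation}\label{eq_signorini}
k_j(y)-\partial_tW_j(y,0)\ge1,\qquad\text{with equality if }\eta_j(y)>0.
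\end{equation}
Furthermore,
\begin{equation}\label{eq_moments}
\int_{\R^n}\eta_j\,dy=V_j,\qquad
-\int_{\R^n}\eta_j\,\partial_tW_j(y,0)\,dy=\frac{4V_j}{d+4}.
\end{equation}
\end{proposition}

\begin{remark}
The thin obstacle problem appears as the linearization of the one-phase problem at
a fixed boundary in the work of Chang-Lara and Savin \cite{CS}. Ellipsoids arise
in the classification of its global solutions by Eberle and Yu \cite{EY}, and the
radial case of our computation is contained in \cite{Dy}. We give a direct proof
of Proposition \ref{prop_profile}, based on the classical confocal integrals of
Ferrers \cite{F}, because we need the exact constants.
\end{remark}

\subsection{Explicit formulas in the plane}
If $d=2$, then $y$ is the arc length, $g=m(1+k_jy^2+O(|y|^3))$ near $p_j$, and
$I(b)=2/b$. Hence
\[
\eta_j(y)=\frac23\sqrt{\frac2{k_j}}\Big(1-\frac{k_jy^2}2\Big)_+^{3/2},\qquad
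V_j=\frac\pi{2k_j}.
\]
The area is shared in proportion to the numbers $1/k_j$, and
\[
\la_\e=\la_0+m^2\e+\frac43\,m^2\Big(\frac\pi2\sum_{j=1}^N\frac1{k_j}\Big)^{-1/2}
\e^{3/2}+o(\e^{3/2}).
\]

\begin{example}
Let $N\ge2$ and let $D$ be given in polar coordinates by
$\rho<1+\kappa\cos N\theta$, with $\kappa>0$ small. Let $j_0$ be the first zero of
the Bessel function $J_0$. The usual perturbation expansion gives, in $C^2$,
\[
g=g_0\Big(1-\kappa\Big(1+\frac{j_0J_N'(j_0)}{J_N(j_0)}\Big)\cos N\theta
+O(\kappa^2)\Big),
\]
with $g_0$ a positive constant and $J_N(j_0),J_N'(j_0)>0$. By symmetry, $D$ is
non-degenerate with $N$ minimum points. Small optimal obstacles therefore divide
into $N$ asymptotically equal parts.
\end{example}

\subsection{Strategy of the proof and plan of the paper}
We freeze the right-hand side of the eigenvalue equation and subtract the
eigenfunction from the solution $\Phi$ of the resulting problem without obstacle.
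The difference minimizes the Dirichlet integral among the functions which coincide
with $\Phi$ on a set of measure $\e$. This capacitary formulation is the one used
by Siclari and Velichkov \cite[Section 4]{SV} for the vectorial Bernoulli problem;
see also \cite{NSV}.

For every small $s$ we construct a harmonic function $\psi_s$ such that the set
$K_s=\{\Phi\le\psi_s\}$ is close to $L(s)$. We prove two estimates, up to lower
order errors. Removing the part of the obstacle outside $K_s$ gains at least
$m^2(1+2s^2)$ per unit volume, while filling $K_r$ costs at most $m^2(1+2r^2)$ per
unit volume. For $r<s$ an exchange of equal volumes would then lower the energy,
and so $K_r\subset K\subset K_s$. The use of a harmonic comparison field is in the
spirit of the Hashin--Shtrikman variational principle \cite{HS}.

The main difficulty is that $|\nabla\phi|$ can be smaller than $m$ inside $D$, so
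that the gain is not pointwise. We control the depth of the removed set by an
anisotropic Sobolev inequality (cf.\ \cite{T}), using that the tangential
derivatives of $\phi$ vanish on $\partial D$.

In Section \ref{sec_profile} we prove Proposition \ref{prop_profile}. In Section
\ref{sec_barriers} we construct the barriers and obtain the upper bound in
\eqref{eq_expansion}. Section \ref{sec_exchange} contains the exchange argument,
and in Section \ref{sec_asymptotics} we prove Theorem \ref{theo_shape}, Corollary
\ref{cor_split} and Theorem \ref{theo_eigen}.

Throughout the paper $D$ is non-degenerate, $t=t(x)$ is the distance to
$\partial D$, and $\norm{\cdot}_p$ is the norm of $L^p(D)$. The positive constants
$c,C$ depend only on $D$. The letter $\omega$ denotes a non-decreasing function,
depending only on $D$, with $\omega(0^+)=0$. All of these may change from line to
line.

\section{An ellipsoidal solution of the thin obstacle problem}\label{sec_profile}
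In this section we fix $j$ and drop it from the notation.

\begin{lemma}\label{lemma_b}
The function $\log I(b)+\frac12\sum_ik_ib_i$ has a unique minimizer in
$(0,\infty)^n$. At this point
\begin{equation}\label{eq_b}
2\,\partial_{b_i}I=-k_iI\quad\text{for }i=1,\dots,n,\qquad\sum_{i=1}^nk_ib_i=d.
\end{equation}
\end{lemma}

\begin{proof}
Every term of the integrand in \eqref{def_I} has a strictly convex logarithm as a
function of $b$. By H\"older's inequality, $\log I$ is strictly convex. The
function $I$ is decreasing in each variable and homogeneous of degree $-d/2$, so
$I(b)\ge c|b|^{-d/2}$. By Fatou's lemma, $I(b)\to\infty$ if $b$ stays bounded and
one of its coordinates tends to zero. This gives existence and uniqueness. The
first identity in \eqref{eq_b} is the optimality condition, and the second one
follows from Euler's formula for homogeneous functions.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop_profile}}]
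Let $b$ be as in Lemma \ref{lemma_b}, $I:=I(b)$ and $\Pi:=\Pi_b$. A prime denotes
the derivative in $\tau$. For $t>0$ we set
\[
\rho(y,\tau):=1-\sum_{i=1}^n\frac{y_i^2}{b_i+\tau},\qquad
R:=\rho-\frac{t^2}\tau,\qquad
a(\tau):=\frac1{\tau^{3/2}\Pi(\tau)}.
\]
As a function of $\tau>0$, $R$ increases from $-\infty$ to $1$. It has a unique
zero $\sigma=\sigma(y,t)\ge t^2$, which is smooth in $(y,t)$. We claim that
\begin{equation}\label{eq_W}
W(y,t)=\frac tI\int_\sigma^\infty R\,a\,d\tau.
\end{equation}

\textbf{Step 1. The harmonic extension.}
Let us denote by $W$ the right-hand side of \eqref{eq_W}. With derivatives taken
in $(y,t)$, we have
\[
|\nabla R|^2=4R',\qquad
a\,\Delta(tR)=-2t\Big(\frac3\tau+\sum_{i=1}^n\frac1{b_i+\tau}\Big)a=4t\,a'.
\]
At $\tau=\sigma$ we have $R=0$ and $\nabla\sigma=-\nabla R/R'$. Hence
\[
I\,\Delta W=4t\int_\sigma^\infty a'\,d\tau
-t\,a(\sigma)\,\nabla R\cdot\nabla\sigma=-4t\,a(\sigma)+4t\,a(\sigma)=0.
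\]
The substitution $\tau=t^2/\xi^2$ gives
\[
I\,W(y,t)=2\int_0^1\frac{\big(\rho(y,t^2/\xi^2)-\xi^2\big)_+}{\Pi(t^2/\xi^2)}\,d\xi.
\]
Thus $W$ is bounded and continuous up to $\{t=0\}$, where it equals
$\frac{4}{3I\Pi(0)}\rho(y,0)_+^{3/2}=\eta(y)$. This proves the claim.

\textbf{Step 2. The normal derivative.}
Let $f:=\rho/\Pi$. Differentiating \eqref{eq_W}, and integrating by parts the term
$\int_\sigma^\infty(R/\Pi)\tau^{-3/2}\,d\tau$, we find
\[
I\,\partial_tW=\int_\sigma^\infty\Big(R-\frac{2t^2}\tau\Big)a\,d\tau
=2\int_\sigma^\infty\Big(f'-\frac{t^2}\tau\Big(\frac1\Pi\Big)'\Big)
\frac{d\tau}{\sqrt\tau}.
\]
As $t\to0^+$, $\sigma$ tends to $\sigma_0:=\inf\{\tau>0:\rho(y,\tau)>0\}$. Since
$t^2/\tau\le1$ for $\tau\ge\sigma$, dominated convergence yields
\[
I\,\partial_tW(y,0)=2\int_{\sigma_0}^\infty f'\,\frac{d\tau}{\sqrt\tau}.
\]
Now $f=\Pi^{-1}+2\sum_iy_i^2\,\partial_{b_i}\Pi^{-1}$ and
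$I=-2\int_0^\infty(\Pi^{-1})'\tau^{-1/2}\,d\tau$. Hence, by \eqref{eq_b},
\[
-2\int_0^\infty f'\,\frac{d\tau}{\sqrt\tau}
=I+2\sum_{i=1}^ny_i^2\,\partial_{b_i}I=I\,(1-k(y)),
\]
and therefore
\[
k(y)-\partial_tW(y,0)=1+\frac2I\int_0^{\sigma_0}f'\,\frac{d\tau}{\sqrt\tau}.
\]
If $\eta(y)>0$, then $\sigma_0=0$. In general, on $(0,\sigma_0)$ we have
$\rho\le0$, $\rho'\ge0$ and $(\Pi^{-1})'<0$, so that $f'\ge0$. This proves
\eqref{eq_signorini}.

\textbf{Step 3. The integrals.}
On the unit ball of $\R^d$ we have $\int x_d^2=\frac{\omega_d}{d+2}$ and
$\int x_i^2x_d^2=\frac{\omega_d}{(d+2)(d+4)}$ for $i\le n$. Integrating first in
$x_d$ and rescaling, we get
\[
\int_{\R^n}\eta\,dy=\frac{2\omega_d}{(d+2)I},\qquad
\int_{\R^n}y_i^2\,\eta\,dy=\frac{b_i}{d+4}\int_{\R^n}\eta\,dy.
\]
By \eqref{eq_signorini} and \eqref{eq_b}, we conclude that
$-\int\eta\,\partial_tW=\int\eta\,(1-k)=\frac4{d+4}\int\eta$.
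\end{proof}

\section{A family of harmonic barriers}\label{sec_barriers}
For small $s>0$, let $\psi_s$ be the harmonic function in $D$ with boundary values
\[
\psi_s(X_j(y,0))=m\,s^3\eta_j(y/s)\quad\text{near }p_j,\qquad
\psi_s=0\quad\text{elsewhere on }\partial D,
\]
and let $\psi_0:=0$. By the maximum principle, $s\mapsto\psi_s$ is non-decreasing
and continuous in the uniform norm.

\subsection{Estimates on the barriers}
\begin{proposition}\label{prop_psi}
For small $s>0$ the following hold.
\begin{enumerate}
\item[(i)] $0\le\psi_s\le Cs^3$, $|\nabla\psi_s|\le Cs^2$ and
$\norm{\psi_s}_1\le Cs^{d+2}$.
\item[(ii)] As $s\to0^+$, $s^{-3}\psi_s(X_j(sy,st))\to mW_j(y,t)$ in
$C^1_{loc}(\R^n\times[0,\infty))$, and
\begin{equation}\label{eq_psi_energy}
\int_D|\nabla\psi_s|^2\,dx=\Big(\frac{4V}{d+4}+o(1)\Big)m^2s^{d+4}.
\end{equation}
\item[(iii)] At every point of $D$,
\begin{equation}\label{eq_grad_lower}
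|\nabla(\phi-\psi_s)|^2\ge m^2(1+2s^2)-\omega(s)s^2-Ct.
\end{equation}
At the points $X_j(y,t)$ with $\eta_j(y/s)>0$ we also have
\begin{equation}\label{eq_grad_upper}
|\nabla(\phi-\psi_s)|^2\le m^2(1+2s^2)+\omega(s)s^2+Ct.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The bound $0\le\psi_s\le Cs^3$ follows from the maximum principle. The boundary
values of $s^{-3}\psi_s(s\,\cdot)$ are bounded in $C^{1,1/2}$, and the domains
$s^{-1}D$ are uniformly smooth. The local Schauder estimates
\cite[Section 8.11]{GT} give, after scaling back,
\begin{equation}\label{eq_schauder}
|\nabla\psi_s|\le Cs^2,\qquad
|\nabla\psi_s(x)-\nabla\psi_s(x')|\le Cs^{3/2}|x-x'|^{1/2}.
\end{equation}
Green's formula with the torsion function of $D$ yields
$\norm{\psi_s}_1\le C\int_{\partial D}\psi_s\le Cs^{d+2}$. This proves (i).

By \eqref{eq_schauder}, the rescaled functions in (ii) are precompact in
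$C^1_{loc}$. Any limit is a bounded harmonic function in the half-space with
boundary values $m\eta_j$, hence it is $mW_j$. Since
$\int_D|\nabla\psi_s|^2=-\int_{\partial D}\psi_s\,\partial_t\psi_s$ and each
$\eta_j$ has compact support, \eqref{eq_psi_energy} follows from
\eqref{eq_moments}.

We first prove (iii) on $\partial D$, where
\[
|\nabla(\phi-\psi_s)|^2=(g-\partial_t\psi_s)^2+O(s^4).
\]
By non-degeneracy, $g-m\ge c\min_j|x-p_j|^2$ on $\partial D$. Hence we can fix
$R_0$, with $\{\eta_j>0\}\subset\{|y|\le R_0\}$ for all $j$, such that
$g-\partial_t\psi_s\ge m(1+s^2)$ outside the sets $\{X_j(sy,0):|y|\le R_0\}$. On
these sets, by (ii),
\[
(g-\partial_t\psi_s)(X_j(sy,0))
=m\Big(1+s^2\big(k_j(y)-\partial_tW_j(y,0)\big)+o(s^2)\Big)
\]
uniformly in $y$, and we apply \eqref{eq_signorini}. Finally, by
\eqref{eq_schauder}, the values of $\nabla(\phi-\psi_s)$ at a point of $D$ and at
a nearest boundary point differ by at most $C(t+s^{3/2}t^{1/2})\le C(t+s^3)$.
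\end{proof}

\subsection{The contact sets}\label{sub_contact}
Let $\Phi\in C^1(\overline D)$ vanish on $\partial D$, and let
\[
\beta:=\norm{\nabla(\Phi-\phi)}_\infty,\qquad
K_s:=\{x\in D:\Phi\le\psi_s\},\qquad w_s:=\min\{\Phi,\psi_s\}.
\]
Since $\phi\ge ct$, for small $\beta$ we have $\Phi\ge ct$ in $D$. In particular,
$K_0=\emptyset$ and $w_s\in H^1_0(D)$. The sets $K_s$ increase with $s$.

\begin{lemma}\label{lemma_Ks}
If $s$ and $\beta$ are small enough, then
\begin{equation}\label{eq_Ks}
K_s=\bigcup_{j=1}^N\{X_j(y,t):0<t\le h_{j,s}(y)\},\qquad
h_{j,s}(y)=\big(1+O(s^2+\beta)\big)s^3\eta_j(y/s).
\end{equation}
In particular, $|K_s|=(1+O(s^2+\beta))Vs^{d+2}$. The map
$s\mapsto\chi_{K_s}\in L^1(D)$ is continuous, and
\begin{equation}\label{eq_price}
|\nabla(\Phi-\psi_s)|^2\le m^2(1+2s^2)+\omega(s)s^2+C\beta\quad\text{in }K_s.
\end{equation}
\end{lemma}

\begin{proof}
There is a collar $\{t<t_0\}$, depending only on $D$, in which
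$\partial_t(\Phi-\psi_s)\ge m/2$. Outside the collar $\Phi>\psi_s$. Hence $K_s$ is
a subgraph in the normal direction, whose height $h$ over a boundary point
$\bar x$ is determined by
\[
\int_0^h\partial_t(\Phi-\psi_s)\,dt=\psi_s(\bar x).
\]
Thus $h\le Cs^3$, and $h>0$ exactly where $\psi_s(\bar x)>0$. There
$\partial_t(\Phi-\psi_s)=m+O(s^2+\beta)$ for $0\le t\le h$, which gives
\eqref{eq_Ks}. The Jacobian of $X_j$ is $1+O(|y|^2+t)$, so the formula for $|K_s|$
follows from \eqref{eq_moments}. The heights corresponding to $s$ and $s'$ differ
by at most $\frac2m\norm{\psi_s-\psi_{s'}}_\infty$, which proves the continuity.
Finally, \eqref{eq_price} follows from \eqref{eq_grad_upper}.
\end{proof}

\subsection{The upper bound}
Since $\psi_s$ is harmonic,
\begin{equation}\label{eq_orth}
\int_D|\nabla w|^2\,dx=\int_D|\nabla(w-\psi_s)|^2\,dx-\int_D|\nabla\psi_s|^2\,dx
\quad\text{for all }w\in H^1_0(D).
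\end{equation}

\begin{proposition}\label{prop_upper}
As $\e\to0^+$,
\[
\la_\e\le\la_0+m^2\e\Big(1+\frac{2(d+2)}{d+4}\ell_\e^2+o(\ell_\e^2)\Big).
\]
\end{proposition}

\begin{proof}
We take $\Phi=\phi$ and choose $s$ with $|K_s|=\e$, so that $s=(1+o(1))\ell_\e$.
The function $u:=\phi-w_s$ vanishes in $K_s$, and $\norm u_2^2=1+O(s^3)$. By the
equation for $\phi$,
\[
\norm{\nabla u}_2^2-\la_0\norm u_2^2
=\norm{\nabla w_s}_2^2-\la_0\norm{w_s}_2^2\le\norm{\nabla w_s}_2^2.
\]
By \eqref{eq_orth}, \eqref{eq_price} and \eqref{eq_psi_energy},
\[
\norm{\nabla w_s}_2^2=\int_{K_s}|\nabla(\phi-\psi_s)|^2\,dx-\norm{\nabla\psi_s}_2^2
\le m^2\e\Big(1+2\ell_\e^2-\frac{4}{d+4}\ell_\e^2+o(\ell_\e^2)\Big).
\]
Testing \eqref{prob} with $u$ completes the proof.
\end{proof}

\section{Adding and removing volume}\label{sec_exchange}
From now on $\e$ is small, $\ell:=\ell_\e$, $K$ is an optimal obstacle of volume
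$\e$, and $u$ is a minimizer of \eqref{prob} vanishing in $K$. Replacing $u$ by a
multiple of $|u|$, we assume that $u\ge0$ and $\int_Du\phi=1$. All estimates below
are uniform with respect to the choice of $K$ and $u$.

\subsection{The capacitary problem}
We apply the notation of Subsection \ref{sub_contact} to the solution
$\Phi\in H^1_0(D)$ of
\[
-\Delta\Phi=\la_\e u\quad\text{in }D,
\]
and we set $w:=\Phi-u$. Thus $w=\Phi$ almost everywhere in $K$.

\begin{lemma}\label{lemma_capacity}
We have $0\le w\le\Phi$ and
\begin{equation}\label{eq_min_w}
\norm{\nabla w}_2\le\norm{\nabla\tilde w}_2
\quad\text{for every }\tilde w\in H^1_0(D)\text{ with }|\{\tilde w=\Phi\}|\ge\e.
\end{equation}
Furthermore, $\Phi\in C^1(\overline D)$, $\beta\to0$ as $\e\to0^+$, and
\begin{equation}\label{eq_Phi}
\beta\le C(\e+\norm w_\infty),\qquad\norm{\Phi-\phi}_2\le C(\e+\norm w_2).
\end{equation}
\end{lemma}

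\begin{proof}
Let $\tilde w$ be as in \eqref{eq_min_w} and $v:=\Phi-\tilde w$. Then
$\norm{\nabla v}_2^2\ge\la_\e\norm v_2^2$, and so
\[
\norm{\nabla\tilde w}_2^2
=\norm{\nabla\Phi}_2^2-2\la_\e\int_Duv\,dx+\norm{\nabla v}_2^2
\ge\norm{\nabla\Phi}_2^2-\la_\e\norm u_2^2,
\]
with equality for $v=u$. This proves \eqref{eq_min_w}. Since $\Phi\ge0$, the
function $w_+$ is a competitor, hence $w\ge0$. The inequality $w\le\Phi$ is the
same as $u\ge0$.

The function $\phi-u$ is orthogonal to $\phi$, so that
$\norm u_2^2=1+\norm{\phi-u}_2^2$ and
\begin{equation}\label{eq_gap}
\la_\e-\la_0=\norm{\nabla(\phi-u)}_2^2-\la_\e\norm{\phi-u}_2^2.
\end{equation}
By Proposition \ref{prop_upper}, $0\le\la_\e-\la_0\le C\e$. Since $\la_0$ is
simple, \eqref{eq_gap} gives $\norm{\phi-u}_2^2\le C\e$. The inequalities
$0\le u\le\Phi$ and $\norm\Phi_{W^{2,p}}\le C_p\norm u_p$, applied finitely many
times, show that $u$ and $\Phi$ are uniformly bounded. Hence $u\to\phi$ in every
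$L^p$ with $p<\infty$, and $\Phi\to\phi$ in $C^1(\overline D)$.

Finally, $\zeta:=\Phi-\frac{\la_\e}{\la_0}\phi\in H^1_0(D)$ is orthogonal to
$\phi$ and solves
\[
(-\Delta-\la_0)\zeta=(\la_\e-\la_0)\Phi-\la_\e w.
\]
Therefore $\norm\zeta_{W^{2,p}}\le C_p(\e+\norm w_p)$ for $2\le p<\infty$. Taking
$p>d$ and $p=2$, we obtain \eqref{eq_Phi}.
\end{proof}

\subsection{The cost of adding volume}
\begin{lemma}\label{lemma_add}
Let $v\in H^1_0(D)$ satisfy $v\le\Phi$, and $v=\Phi$ in a measurable set $A$. For
small $r\ge0$, let $\tilde v:=\max\{v,w_r\}$. Then $\tilde v=\Phi$ in $A\cup K_r$
and
\[
\norm{\nabla\tilde v}_2^2-\norm{\nabla v}_2^2
\le\big(m^2(1+2r^2)+\omega(r)r^2+C\beta\big)\,|K_r\setminus A|.
\]
If $|K_r\setminus A|=0$, the left-hand side equals $-\norm{\nabla(w_r-v)_+}_2^2$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $z:=(w_r-v)_+=\tilde v-v$. Then $z\in H^1_0(D)$
and $z=0$ in $A$, so $\nabla z=0$ almost everywhere in $A$. We have
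$\tilde v=w_r$ in $\{z>0\}$, and $\psi_r$ is harmonic. Hence
\[
\int_D\nabla\tilde v\cdot\nabla z\,dx=\int_D\nabla(w_r-\psi_r)\cdot\nabla z\,dx
=\int_{K_r\setminus A}\nabla(\Phi-\psi_r)\cdot\nabla z\,dx.
\]
It follows that
\[
\norm{\nabla\tilde v}_2^2-\norm{\nabla v}_2^2
=2\int_{K_r\setminus A}\nabla(\Phi-\psi_r)\cdot\nabla z\,dx-\norm{\nabla z}_2^2
\le\int_{K_r\setminus A}|\nabla(\Phi-\psi_r)|^2\,dx,
\]
and we conclude by \eqref{eq_price}.
\end{proof}

\subsection{The gain from removing volume}
We will use an anisotropic Sobolev inequality. We fix
\[
\gamma:=\frac1{2d(d+2)},\qquad\frac1q:=\frac12-\frac1d+\gamma.
\]
For $f\in H^1(\R^d)$, the Sobolev and H\"older inequalities give
$\norm f_{L^q}\le C|\{f\ne0\}|^\gamma\norm{\nabla f}_{L^2}$. We apply this to the
functions $f(\xi y,\xi^{-n}t)$, whose supports have the same measure, and we
optimize in $\xi>0$. We obtain
\begin{equation}\label{eq_aniso}
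\norm f_{L^q}\le C|\{f\ne0\}|^\gamma\,
\norm{\nabla_yf}_{L^2}^{\frac{d-1}d}\norm{\partial_tf}_{L^2}^{\frac1d}.
\end{equation}

\begin{lemma}\label{lemma_remove}
Let $s\ge\ell/2$ be small and let $z:=(w-\psi_s)_+$. Then
$\min\{w,\psi_s\}\in H^1_0(D)$ is equal to $\Phi$ in $K\cap K_s$, and
\[
\norm{\nabla w}_2^2-\norm{\nabla\min\{w,\psi_s\}}_2^2=\norm{\nabla z}_2^2
\ge\big(m^2(1+2s^2)-\omega(s)s^2-C\beta\big)\,|K\setminus K_s|.
\]
\end{lemma}

\begin{proof}
We have $z\in H^1_0(D)$ and $\min\{w,\psi_s\}=w-z$. The identity holds because
$\int_D\nabla(w-z)\cdot\nabla z=\int_D\nabla\psi_s\cdot\nabla z=0$.

Let $M:=K\setminus K_s$ and $\mu:=|M|\le\e\le Cs^{d+2}$. In $M$ we have
$z=\Phi-\psi_s$. We may assume that $\mu>0$ and
$\norm{\nabla z}_2^2\le2m^2\mu$, since otherwise there is nothing to prove. We
define
\[
E:=\int_{D\setminus M}|\nabla z|^2\,dx,\qquad T:=\int_Mt\,dx,\qquad
S:=E+T+\mu\big(s^{2+\frac1{d+1}}+\beta\big).
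\]
Notice that $S\le C\mu$. By \eqref{eq_grad_lower}, there is a constant $C_1\ge1$
such that
\[
\norm{\nabla z}_2^2\ge\big(m^2(1+2s^2)-\omega(s)s^2-C\beta\big)\mu+E-C_1T.
\]
It is therefore enough to show that
\begin{equation}\label{eq_depth}
C_1T\le E+C\mu\big(s^{2+\frac1{d+1}}+\beta\big).
\end{equation}

\textbf{Step 1. A bound in $L^q$.}
Let $\frac1p:=\frac12+\frac1{d+1}$. Since $\nabla z$ is bounded in $M$, the
Sobolev inequality gives
\[
\norm z_2^2\le C\norm{\nabla z}_p^2\le C\big(E+\mu^{1+\frac2{d+1}}\big)\le CS.
\]
We fix a finite smooth partition of unity on $\overline D$. One of its elements,
$\chi_0$, is compactly supported in $D$. Each of the others is supported in a
chart $(y,t)$, where $y$ is a coordinate on $\partial D$ and $t$ is the distance
to $\partial D$.

Let $\chi$ be one of the latter functions. We regard $f:=\chi z$ as a function of
$(y,t)$, extended by zero to $\R^d$. Since $\phi=0$ on $\partial D$, we have
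$|\nabla_y\phi|\le Ct$. Thus $|\nabla_yz|\le C(t+s^2+\beta)$ almost everywhere in
the part of $M$ contained in the chart. Consequently,
\[
\norm{\nabla_yf}_{L^2}^2\le C\big(\norm z_2^2+E+T+\mu(s^4+\beta^2)\big)\le CS,
\qquad\norm{\partial_tf}_{L^2}^2\le C\mu.
\]
For the interior part, $|M\cap\operatorname{supp}\chi_0|\le CT$, so that
$\norm{\nabla(\chi_0z)}_2^2\le CS\le C\mu$. We apply \eqref{eq_aniso} to each
piece and sum. With $\theta:=\frac{d-1}{2d}$, this gives
\[
\norm z_q\le C\mu^{1/2}(S/\mu)^\theta.
\]

\textbf{Step 2. The depth of the removed set.}
In $M$ we have $t\le C\Phi\le C(z+s^3)$. By H\"older's inequality and Step 1,
\[
\frac T\mu\le C\mu^{\frac1d-\gamma}\Big(\frac S\mu\Big)^\theta+Cs^3
\le Cs^{\frac{2d+3}{2d}}\Big(\frac S\mu\Big)^\theta+Cs^3.
\]
Since $\frac1{1-\theta}=\frac{2d}{d+1}$, Young's inequality yields
\[
T\le\frac1{2C_1}S+C\mu\,s^{2+\frac1{d+1}}.
\]
We insert the definition of $S$ and absorb $T$ on the left. This proves
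\eqref{eq_depth}.
\end{proof}

\subsection{The exchange argument}
\begin{proposition}\label{prop_exchange}
There are a constant $C_*$ and a function $\omega_*$ with $\omega_*(0^+)=0$,
depending only on $D$, with the following property. Let $\e$ and $s\ge\ell/2$ be
small and let $0\le r\le s$. Assume that
\begin{equation}\label{hp_exchange}
|K\setminus K_s|=|K_r\setminus K|\qquad\text{and}\qquad
s^2-r^2>\omega_*(s)s^2+C_*\beta.
\end{equation}
Then $K_r\subset K\subset K_s$ up to sets of measure zero, and
$w_r\le w\le\psi_s$.
\end{proposition}

\begin{proof}
Let $\mu$ be the common value of the two measures in \eqref{hp_exchange}. We apply
Lemma \ref{lemma_remove}, and then Lemma \ref{lemma_add} with
$v=\min\{w,\psi_s\}$ and $A=K\cap K_s$. Since $K_r\subset K_s$, we have
$K_r\setminus A=K_r\setminus K$. The resulting function $\tilde v$ is equal to
$\Phi$ in $A\cup K_r$, which has measure $\e$. By \eqref{eq_min_w},
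\[
0\le\norm{\nabla\tilde v}_2^2-\norm{\nabla w}_2^2
\le\big(2m^2(r^2-s^2)+\omega(s)s^2+C\beta\big)\mu.
\]
For suitable $\omega_*$ and $C_*$, the factor in front of $\mu$ is negative by
\eqref{hp_exchange}. Hence $\mu=0$.

It follows that $\min\{w,\psi_s\}$ is a competitor in \eqref{eq_min_w}, so
$(w-\psi_s)_+=0$ by the identity in Lemma \ref{lemma_remove}. In the same way
$\max\{w,w_r\}$ is a competitor, and the last assertion of Lemma \ref{lemma_add},
with $v=w$ and $A=K$, gives $(w_r-w)_+=0$.
\end{proof}

\section{Asymptotics of the optimal obstacles}\label{sec_asymptotics}
We keep the notation of Section \ref{sec_exchange}. So far we only know that
$\beta\to0$, while a sharp use of Proposition \ref{prop_exchange} requires
$\beta=o(\ell^2)$. We obtain this from a first application of the same
proposition at a coarser scale.

\begin{proposition}\label{prop_beta}
For small $\e$ we have $\beta\le C\ell^3$.
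\end{proposition}

\begin{proof}
Let $s:=\Lambda(\ell+\sqrt\beta)$, where $\Lambda:=\max\{4,2\sqrt{C_*}\}$. By
Lemma \ref{lemma_capacity}, $s\to0$ as $\e\to0^+$. By Lemma \ref{lemma_Ks}, the
function $r\mapsto|K_r\setminus K|$ is continuous, vanishes at $r=0$, and is at
least $|K_{2\ell}|-\e\ge\e$ at $r=2\ell$. Hence there is $r\in[0,2\ell]$ with
$|K_r\setminus K|=|K\setminus K_s|$. Since $r^2\le s^2/4$ and $C_*\beta\le s^2/4$,
condition \eqref{hp_exchange} holds for small $\e$. Therefore
\[
0\le w\le\psi_s\le C(\ell^3+\beta^{3/2}).
\]
By \eqref{eq_Phi}, $\beta\le C(\ell^3+\beta^{3/2})$. The last term can be absorbed
because $\beta\to0$.
\end{proof}

\begin{proposition}\label{prop_sandwich}
For every $\delta\in(0,1)$ and every sufficiently small $\e$ we have, up to sets
of measure zero,
\begin{equation}\label{eq_sandwich}
K_{(1-\delta)\ell}\subset K\subset K_{(1+\delta)\ell},\qquad
w_{(1-\delta)\ell}\le w\le\psi_{(1+\delta)\ell}.
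\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_Ks} there is $\ell^*=(1+o(1))\ell$ with $|K_{\ell^*}|=\e$. In
particular, $|K_{\ell^*}\setminus K|=|K\setminus K_{\ell^*}|$. Let
$\kappa:=1+\delta/2$. The continuous function
\[
r\mapsto|K_r\setminus K|-|K\setminus K_{\kappa r}|
\]
is non-positive at $r=\ell^*/\kappa$ and non-negative at $r=\ell^*$, because the
sets $K_r$ increase with $r$. Let $r\in[\ell^*/\kappa,\ell^*]$ be one of its zeros
and let $s:=\kappa r$. Then $s^2-r^2=(1-\kappa^{-2})s^2$, and $\beta\le Cs^3$ by
Proposition \ref{prop_beta}. Thus \eqref{hp_exchange} holds for small $\e$. Since
$(1-\delta)\ell\le r\le s\le(1+\delta)\ell$ for small $\e$, Proposition
\ref{prop_exchange} and the monotonicity of the barriers give
\eqref{eq_sandwich}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo_shape}}]
The functions $\eta_j$ are non-increasing along rays. Hence
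$s'^3\eta_j(y/s')\ge(s'/s)^3\,s^3\eta_j(y/s)$ whenever $s'\ge s$. By
\eqref{eq_Ks}, it follows that for small $\e$
\[
L((1-\delta)\ell)\subset K_{(1-\delta/2)\ell},\qquad
K_{(1+\delta/2)\ell}\subset L((1+\delta)\ell).
\]
We conclude by Proposition \ref{prop_sandwich}, applied with $\delta/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_split}}]
By \eqref{eq_moments}, the $j$-th lens of $L(s)$ has volume $(1+o(1))V_js^{d+2}$.
The first assertion follows from Theorem \ref{theo_shape}, since $\delta$ is
arbitrary. For the second one, we recall that $u$ is continuous in $D$ by
\cite{BHP}. By \eqref{eq_sandwich} with $\delta=1/2$, we have $u=0$ in the
interior of $K_{\ell/2}$, and $u\ge\Phi-\psi_{3\ell/2}>0$ in
$D\setminus K_{3\ell/2}$. So the zero set of $u$ is contained in $N$ disjoint
balls centered at the points $p_j$, and it meets each of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theo_eigen}}]
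The upper bound in \eqref{eq_expansion} is Proposition \ref{prop_upper}. To prove
the lower bound we estimate the two terms in \eqref{eq_gap}. By
\eqref{eq_sandwich} and Proposition \ref{prop_psi},
\[
\norm w_2^2\le\norm{\psi_{2\ell}}_\infty\norm{\psi_{2\ell}}_1\le C\e\ell^3.
\]
Since $\phi-u=w+(\phi-\Phi)$, it follows from \eqref{eq_Phi} that
$\norm{\phi-u}_2^2\le C\e\ell^3$.

By Theorem \ref{theo_shape}, $t\le C\ell^3$ almost everywhere in $K$. Moreover
$\nabla u=0$ almost everywhere in $K$. Using \eqref{eq_orth},
\eqref{eq_grad_lower} and \eqref{eq_psi_energy}, we get
\begin{align*}
\norm{\nabla(\phi-u)}_2^2
&\ge\int_K|\nabla(\phi-\psi_\ell)|^2\,dx-\int_D|\nabla\psi_\ell|^2\,dx\\
&\ge m^2\e\Big(1+2\ell^2-\frac4{d+4}\ell^2+o(\ell^2)\Big).
\end{align*}
Since $\ell^2=(\e/V)^{2/(d+2)}$, this proves \eqref{eq_expansion}.

Finally, let $(y,t)$ vary in a compact subset of $\R^n\times(0,\infty)$. At the
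points $X_j(\ell y,\ell t)$ we have $|\Phi-\phi|=O(\beta\ell)=O(\ell^4)$. For
small $\e$ these points lie outside $K_{(1-\delta)\ell}$, so \eqref{eq_sandwich}
gives there
\[
\psi_{(1-\delta)\ell}-O(\ell^4)\le\phi-u\le\psi_{(1+\delta)\ell}+O(\ell^4).
\]
After division by $\ell^3$, the two sides converge uniformly to
\[
m(1\mp\delta)^3\,W_j\Big(\frac y{1\mp\delta},\frac t{1\mp\delta}\Big)
\]
by Proposition \ref{prop_psi}(ii). Letting $\delta\to0^+$, we obtain
\eqref{eq_corrector}.
\end{proof}

\end{document}
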